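\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{mainprop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\it #1.}\ }{\hfill$\blacksquare$\par\medskip}

\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\B}{\mathbb{B}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}^n}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of Convergence for\\[0.15cm] Iterated Minkowski Valuations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize{\bf Abstract.}
A short proof is given of Ortega-Moreno's theorem that the unit ball is a local attractor, up to dilation, of every regular even homogeneous Minkowski valuation intertwining rigid motions. It consists of one contraction estimate in $L^2$ and a complete proof of the spectral gap behind it. The argument applies to $C^2_+$ regular valuations in all dimensions $n\geq 3$ and gives geometric convergence on a Hausdorff neighborhood of the ball.
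\end{quote}

\section{Introduction}

Let $\K$, $n\geq 3$, be the set of convex bodies (compact convex sets with interior points) in $\R^n$, and write $h_K(x)=\max\{x\cdot y: y\in K\}$ for the support function of $K\in\K$. The projection body $\Pi_iK$ of order $i$ records the $i$-th intrinsic volumes of the shadows of $K$, that is, $h_{\Pi_iK}(u)=V_i(K|u^\perp)$ for $u\in\Sph$. Petty \cite{Petty}, for $i=n-1$, and Lutwak \cite{Lutwak}, for general $i$, conjectured that balls minimize $V_{i+1}(\Pi_iK)/V_{i+1}(K)^i$. For recent work on Petty's conjecture, including an announced proof for $n\geq4$, see \cite{Mielke,OpenAI}.

Schneider \cite{Schneider87} and Lutwak \cite{Lutwak} showed that this ratio does not increase when $K$ is replaced by $\Pi_iK$, which led to the study of the fixed points and iterates of $\Pi_i$. Ivaki \cite{Ivaki17,Ivaki18} determined the fixed points of $\Pi_i^2$ in a $C^2$ neighborhood of the unit ball $\B$. Saroglou and Zvavitch \cite{SZ} proved local convergence of the iterates of $\Pi_{n-1}$ in the Banach--Mazur distance, adapting a method developed by Fish, Nazarov, Ryabogin, and Zvavitch \cite{FNRZ} for intersection bodies.

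The same questions can be asked for \emph{Minkowski valuations}, the maps $\Phi:\K\to\K$ with $\Phi(K\cup M)+\Phi(K\cap M)=\Phi K+\Phi M$ whenever $K$, $M$, $K\cup M$, and $K\cap M$ are convex bodies. Suppose that $\Phi_i$ is such a map which is continuous, translation invariant, $\mathrm{SO}(n)$ equivariant, and homogeneous of degree $i\in\{1,\dots,n-1\}$. By a theorem of Dorrek \cite{Dorrek}, it has the form
\begin{equation}\label{rep}
h_{\Phi_iK}(u)=\int_{\Sph}g(u\cdot v)\,dS_i(K,v),
\end{equation}
where $S_i(K,\cdot)$ is the $i$-th area measure of $K$. For a fixed pole $\bar e\in\Sph$, the \emph{generating function} $u\mapsto g(u\cdot\bar e)$ is taken to be integrable and orthogonal to the linear functions, and is then unique. One calls $\Phi_i$ \emph{$C^k_+$ regular} if this function is the support function of a body of revolution $L$ with $C^k$ boundary and positive Gaussian curvature, and \emph{even} if $\Phi_i(-K)=\Phi_iK$ for all $K$. Since $K\mapsto\Phi_i(-K)$ is generated by $h_{-L}$, evenness means that $L=-L$.

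Ortega-Moreno \cite[Theorem 1]{OM} proved that if $\Phi_i$ is even and $C^\infty_+$ regular, and if $h_{\gamma K}$ is close to $h_{\B}$ in $C^2(\Sph)$ for some $\gamma>0$, then suitable dilates of $\Phi_i^mK$ converge to $\B$ in the Hausdorff metric $d_H$. The purpose of this article is to give a short proof of this theorem. We obtain it in the following form, in which $w$ denotes the mean width.

\begin{mainthm}\label{main}
Let $2\leq i\leq n-1$ and let $\Phi_i$ be an even, $C^2_+$ regular, translation invariant, and $\mathrm{SO}(n)$ equivariant Minkowski valuation of degree $i$. There are $\varepsilon,C>0$ and $q\in(0,1)$ with the following property. If $K\in\K$ and $d_H(\gamma K,\B)<\varepsilon$ for some $\gamma>0$, then, with $\gamma_m=2/w(\Phi_i^mK)$,
\[
d_H(\gamma_m\Phi_i^mK,\B)\leq Cq^m\qquad\text{for all } m\geq2.
\]
\end{mainthm}

As $d_H(\gamma K,\B)\leq\|h_{\gamma K}-h_{\B}\|_{C^2(\Sph)}$, this contains Ortega-Moreno's theorem. It also contains its variant for $C^2_+$ regular valuations, which the arXiv version of \cite{OM} gives for $n\geq 6$.

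Like the proofs in \cite{FNRZ,SZ,OM}, ours splits one step of the iteration into a linear part, which contracts in $L^2$, and a remainder. In those papers the remainder is estimated by means of the maximum norm. To control that norm along the iteration, they use a scale of approximation spaces $\mathcal U_\alpha$, with product, smoothing, and interpolation inequalities. Our observation is that a regular valuation needs none of this. The Hessian of (\ref{rep}) is an integral transform with a bounded kernel, so the remainder is at most a constant times the \emph{square of the $L^2$ norm}. Moreover, (\ref{rep}) itself turns convergence of area measures into convergence of bodies, which replaces the selection and uniqueness theorems used for this step in \cite{OM}.

The contraction of the linear part is a spectral gap theorem of Ortega-Moreno and Schuster \cite{OS}, which is quoted in \cite{OM}; see also Brauner and Ortega-Moreno \cite{BO}. We prove it here. From \cite{OS} we take the idea of transforming a non-negative function $b+P_k^n$, where $P_k^n$ is a Legendre polynomial, and testing the convexity of the result at extremal points of $P_k^n$. We make two changes. The results on relative extrema of Legendre polynomials used in \cite{OS} are replaced by one sum of squares. In addition, we keep track of the smallest radius of curvature of $L$. This makes the gap strict and uniform in $k$, so neither equality cases nor the decay of the multipliers have to be studied.

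The two applications given in \cite{OM} now hold on a Hausdorff neighborhood of the ball. The second depends on the following class reduction, which is not used for Theorem~\ref{main}.

\begin{mainprop}[{\cite[Proposition 1]{OS}}]\label{reduction}
Let $\Phi_i$ be a non-trivial, monotone, translation invariant, and $\mathrm{SO}(n)$ equivariant Minkowski valuation of degree $1\leq i\leq n-1$, and put $\psi(K)=V_{i+1}(\Phi_iK)/V_{i+1}(K)^i$. Then $\psi(K)\geq\psi(\Phi_iK)$ for all $K\in\K$, and equality holds exactly when $\Phi_i^2K$ is homothetic to $K$.
\end{mainprop}

\begin{maincor}\label{fixed}
Let $\Phi_i$ and $K$ be as in Theorem~\ref{main}. If $\Phi_i^2K$ is homothetic to $K$, then $K$ is a ball.
\end{maincor}

\begin{maincor}\label{ineq}
Let $\Phi_i$ and $K$ be as in Theorem~\ref{main}. Then $\psi(K)\geq\psi(\B)$, and equality holds exactly when $K$ is a ball.
\end{maincor}

Section 2 lists the textbook facts that we use. Section 3 contains the spectral gap, and Section 4 the iteration step and the proofs of the statements above.

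\section{Background material}

We refer to Schneider \cite[Sections 2.5 and 4.2]{Schneider} for convex bodies and to Groemer \cite[Chapter 3]{Groemer} for spherical harmonics. Means, densities, and the norm $\|\cdot\|_2$ are taken with respect to the uniform probability measure $\sigma$ on $\Sph$.

\medskip
\noindent{\bf Support functions.}
We have $d_H(K,M)=\|h_K-h_M\|_\infty$ and $w(K)=2\int h_K\,d\sigma$. For $h\in C^2(\Sph)$, let $D^2h(u)$ be the Hessian at $u$ of the $1$-homogeneous extension of $h$, restricted to $u^\perp$. If $\Delta_{\mathbb S}$ is the spherical Laplacian and $c$ is a unit speed great circle, then
\begin{equation}\label{hess}
\tr D^2h=\Delta_{\mathbb S}h+(n-1)h
\qquad\text{and}\qquad
D^2h(c)\,c'\cdot c'=(h\circ c)''+h\circ c.
\end{equation}
A body $K$ is of class $C^2_+$ if and only if $h_K\in C^2(\Sph)$ and $D^2h_K$ is everywhere positive definite.

\medskip
\noindent{\bf Area measures.}
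We normalize the area measures so that $S_i(\B,\cdot)=\sigma$. The measure $S_i(K,\cdot)$ is non-negative and non-zero, and as a function of $K\in\K$ it is weakly continuous and homogeneous of degree $i$. For a symmetric operator $X$ on an $(n-1)$-dimensional space, let $E_j(X)$ be the $j$-th elementary symmetric function of its eigenvalues, divided by $\binom{n-1}{j}$. If $K$ is of class $C^2_+$, then $S_i(K,\cdot)$ has the density
\begin{equation}\label{density}
s_i(K,\cdot)=E_i(D^2h_K).
\end{equation}
Multiplying out gives $E_i(\Id+X)=\sum_{j=0}^i\binom ijE_j(X)$. Since $|E_j(X)|\leq\|X\|^j$, where $\|X\|$ is the operator norm, it follows that
\begin{equation}\label{taylor}
\Big|E_i(\Id+X)-1-\frac{i}{n-1}\tr X\Big|\leq2^i\|X\|^2\qquad\text{if }\|X\|\leq1.
\end{equation}

\medskip
\noindent{\bf Spherical harmonics.}
The space $L^2(\Sph)$ is the orthogonal sum of the spaces $\mathcal H_k^n$ of spherical harmonics of degree $k\geq0$, and $\Delta_{\mathbb S}$ acts on $\mathcal H_k^n$ as multiplication by $-k(k+n-2)$. The Legendre polynomial $P=P_k^n$ is determined by the conditions that $u\mapsto P(u\cdot\bar e)$ lies in $\mathcal H_k^n$ and $P(1)=1$. It has the parity of $k$ and satisfies
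\begin{equation}\label{ode}
(1-t^2)P''(t)-(n-1)tP'(t)+k(k+n-2)P(t)=0.
\end{equation}
For an orthonormal basis $Y_1,\dots,Y_N$ of $\mathcal H_k^n$, the addition theorem states that
\begin{equation}\label{addition}
P(u\cdot v)=\frac1N\sum_{p=1}^NY_p(u)Y_p(v),\qquad u,v\in\Sph.
\end{equation}
Finally, by the Funk--Hecke theorem, an integral operator with a continuous kernel of the form $g(u\cdot v)$ acts on each $\mathcal H_k^n$ as multiplication by a number, its $k$-th \emph{multiplier}. If $g$ is even, the multipliers of odd order vanish.

\section{Auxiliary Results}

From now on, $\Phi_i$ is as in Theorem~\ref{main} and $L=-L$ is its generating body. Let $L(v)$ be the rotated copy of $L$ with axis $v\in\Sph$, so that $h_{L(v)}(u)=g(u\cdot v)$. For a finite signed measure $\mu$ on $\Sph$, put
\[
\T\mu(u)=\int_{\Sph}h_{L(v)}(u)\,d\mu(v),
\]
and write $\T f$ if $d\mu=f\,d\sigma$. Multiplying $\Phi_i$ by a positive constant only dilates its iterates. After rescaling $\Phi_i$ and $L$, we may therefore assume that
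\begin{equation}\label{normal}
h_{\Phi_iK}=\T S_i(K,\cdot)\qquad\text{and}\qquad\T1=1.
\end{equation}

Let $0<r\leq R$ be the smallest and the largest eigenvalue of $D^2h_L$ on $\Sph$. Since $h_{L(\vartheta\bar e)}(x)=h_L(\vartheta^{-1}x)$ for $\vartheta\in\mathrm{SO}(n)$, the first two derivatives of $h_{L(v)}(x)$ in $x\neq o$ are jointly continuous in $x$ and $v$. Hence $\T\mu\in C^2(\Sph)$ and
\begin{equation}\label{kernel}
D^2\T\mu(u)=\int_{\Sph}D^2h_{L(v)}(u)\,d\mu(v).
\end{equation}
The integrand lies between $r\,\Id$ and $R\,\Id$. Thus, at every point of $\Sph$,
\begin{align}
D^2\T\mu&\geq r\,\mu(\Sph)\,\Id&&\text{for }\mu\geq0,\label{lower}\\
\|D^2\T f\|&\leq R\int_{\Sph}|f|\,d\sigma\leq R\|f\|_2&&\text{for }f\in C(\Sph).\label{upper}
\end{align}
By (\ref{lower}), the body $\Phi_iK$ is of class $C^2_+$ for every $K\in\K$. Taking $\mu=\sigma$ shows that $r\leq1$. The lower bound (\ref{lower}) will give the spectral gap, and the upper bound (\ref{upper}) will control the remainder.

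Our first lemma uses the positive definiteness of Legendre polynomials \cite{Schoenberg} in the way that is customary for spherical codes \cite{DGS}.

\begin{lem}\label{simplex}
If $k$ is even, then $P_k^n(t)\geq-\frac1{n-1}$ for all $t\in[-1,1]$.
\end{lem}

\begin{pf}
Since $P_k^n$ is even, we may assume that $0\leq t\leq1$. The $n\times n$ matrix with $1$ on the diagonal and $t$ elsewhere is then positive semi-definite, so it is the Gram matrix of some $v_1,\dots,v_n\in\Sph$. By (\ref{addition}),
\[
n+n(n-1)P_k^n(t)=\sum_{j,l=1}^nP_k^n(v_j\cdot v_l)=\frac1N\sum_{p=1}^N\Big(\sum_{j=1}^nY_p(v_j)\Big)^2\geq0,
\]
which is the claim.
\end{pf}

\begin{prop}\label{gap}
If $\varphi\in C(\Sph)$ has mean zero, then so does $\tr D^2\T\varphi$, and
\[
\|\tr D^2\T\varphi\|_2\leq(1-r)\|\varphi\|_2.
\]
\end{prop}

\begin{pf}
Let $a_k$ be the multipliers of $\T$ and put $\lambda_k=k(k+n-2)$. By (\ref{hess}) and the symmetry of the operators $\Delta_{\mathbb S}$ and $\T$, the component of $\tr D^2\T\varphi$ in $\mathcal H_k^n$ is $-(\lambda_k-n+1)a_k$ times that of $\varphi$. It vanishes for $k=0$ because $\varphi$ has mean zero, and for odd $k$ because $g$ is even. By Parseval's identity, it remains to show that
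\begin{equation}\label{mult}
(\lambda_k-n+1)\,|a_k|\leq1-r\qquad\text{for even }k\geq2.
\end{equation}

Let $P=P_k^n$ and let $P(t_0)=-b$ be its minimum on $[-1,1]$. Since $P(u\cdot\bar e)$ has mean zero and $P(\pm1)=1$, we have $b>0$ and $|t_0|<1$, and so $P'(t_0)=0$. The function $f(u)=b+P(u\cdot\bar e)$ is non-negative with mean $b$, and $\T f(u)=b+a_kP(u\cdot\bar e)$. Hence $D^2\T f\geq rb\,\Id$ by (\ref{lower}). We apply (\ref{hess}) to a great circle with $c(\theta)\cdot\bar e=\cos\theta=t$ and obtain, for all $t\in[-1,1]$,
\begin{equation}\label{meridian}
b+a_kQ(t)\geq rb,\qquad\text{where }Q(t)=P(t)-tP'(t)+(1-t^2)P''(t).
\end{equation}
By (\ref{ode}), we have $P'(1)=\lambda_k/(n-1)$ and $(1-t_0^2)P''(t_0)=\lambda_kb$. Therefore
\[
Q(1)=-\frac{\lambda_k-n+1}{n-1}\qquad\text{and}\qquad Q(t_0)=(\lambda_k-1)\,b,
\]
and at these two points (\ref{meridian}) reads
\[
(\lambda_k-n+1)\,a_k\leq(n-1)\,b\,(1-r)\qquad\text{and}\qquad-(\lambda_k-1)\,a_k\leq1-r.
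\]
If $a_k\geq0$, the first inequality gives (\ref{mult}), since $(n-1)b\leq1$ by Lemma~\ref{simplex}. If $a_k<0$, the second one does, since $\lambda_k-n+1\leq\lambda_k-1$.
\end{pf}

\section{Proof of the main result}

For a body $M$ of class $C^2_+$, let $c_M>0$ be the mean of $s_i(M,\cdot)$, and define $\varphi_M$ and $\eta(M)$ by
\[
s_i(M,\cdot)=c_M(1+\varphi_M),\qquad\eta(M)=\|\varphi_M\|_2.
\]
The function $\varphi_M$ has mean zero and does not change when $M$ is dilated. By (\ref{normal}),
\begin{equation}\label{image}
h_{\Phi_iM}=c_M(1+\T\varphi_M)\qquad\text{and}\qquad w(\Phi_iM)=2c_M.
\end{equation}
Put $q_0=\frac{i}{n-1}(1-r)$. Then $0\leq q_0<1$, and we fix any $q\in(q_0,1)$.

\begin{lem}\label{step}
There is $\delta>0$ such that $\eta(\Phi_iM)\leq q\,\eta(M)$ for every body $M$ of class $C^2_+$ with $\eta(M)\leq\delta$.
\end{lem}

\begin{pf}
Put $A=2^iR^2$ and choose $\delta>0$ so small that $q_0+A\delta\leq q(1-A\delta^2)$. In particular, $A\delta^2<1$ and $R\delta<1$. Dilate $M$ so that $c_M=1$, and write $\eta=\eta(M)$ and $X=D^2\T\varphi_M$. Then $D^2h_{\Phi_iM}=\Id+X$ by (\ref{image}), and $\|X\|\leq R\eta\leq1$ everywhere by (\ref{upper}). Thus (\ref{density}) and (\ref{taylor}) give
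\[
s_i(\Phi_iM,\cdot)=1+\frac{i}{n-1}\tr X+\rho,\qquad\text{where }\|\rho\|_\infty\leq A\eta^2.
\]
Let $\bar\rho$ be the mean of $\rho$. Both $|\bar\rho|$ and $\|\rho-\bar\rho\|_2$ are at most $\|\rho\|_2\leq A\eta^2$. By Proposition~\ref{gap}, $\tr X$ has mean zero and $\|\tr X\|_2\leq(1-r)\eta$. Consequently,
\[
\eta(\Phi_iM)=\frac{\big\|\frac{i}{n-1}\tr X+\rho-\bar\rho\,\big\|_2}{1+\bar\rho}\leq\frac{q_0\eta+A\eta^2}{1-A\eta^2}\leq q\eta,
\]
by the choice of $\delta$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}]
If $K_j\to\B$ in the Hausdorff metric, then $S_i(K_j,\cdot)\to\sigma$ weakly, so $D^2h_{\Phi_iK_j}\to\Id$ pointwise by (\ref{kernel}). These Hessians are equicontinuous, because the kernel in (\ref{kernel}) is uniformly continuous and the measures have bounded total mass. Hence the convergence is uniform, and $\eta(\Phi_iK_j)\to0$ by (\ref{density}). As $\eta$ is dilation invariant, there is thus an $\varepsilon>0$ such that $\eta(\Phi_iK)\leq\delta$ whenever $d_H(\gamma K,\B)<\varepsilon$ for some $\gamma>0$.

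Let $K$ be such a body, let $m\geq2$, and put $M=\Phi_i^{m-1}K$. By Lemma~\ref{step} and induction, $\eta(M)\leq\delta q^{m-2}$. By (\ref{image}), the support function of $\gamma_m\Phi_i^mK$ is $1+\T\varphi_M$. Therefore
\[
d_H(\gamma_m\Phi_i^mK,\B)=\|\T\varphi_M\|_\infty\leq\|h_L\|_\infty\,\eta(M)\leq\|h_L\|_\infty\,\delta\,q^{m-2},
\]
which proves the theorem.
\end{pf}

The corollaries are deduced as in \cite{SZ,OM}.

\begin{pf}[Proof of Corollary~\ref{fixed}]
By translation invariance and homogeneity, every $\Phi_i^{2m}K$, $m\geq1$, is a dilate of $\Phi_i^2K$. The sequence $\gamma_{2m}\Phi_i^{2m}K$ is therefore constant, and its limit is $\B$ by Theorem~\ref{main}. Hence $\Phi_i^2K$ is a ball, and so is $K$.
\end{pf}

\begin{pf}[Proof of Corollary~\ref{ineq}]
By (\ref{rep}), $h_{\Phi_iK}(u)$ is a fixed positive multiple of the mixed volume $V(K[i],L(u),\B[n-i-1])$. So $\Phi_i$ is monotone and Proposition~\ref{reduction} applies. Since $\psi$ is continuous and dilation invariant, Theorem~\ref{main} yields
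\[
\psi(K)\geq\psi(\Phi_iK)\geq\lim_{m\to\infty}\psi(\gamma_m\Phi_i^mK)=\psi(\B).
\]
Balls give equality. Conversely, if $\psi(K)=\psi(\B)$, then $\psi(K)=\psi(\Phi_iK)$, and $K$ is a ball by Proposition~\ref{reduction} and Corollary~\ref{fixed}.
\end{pf}

\end{document}
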